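# On the Degrees of Freedom and Exact Risk of Multivariate Convex Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares regression over convex functions with bounded subgradients in dimension $d\ge5$, where this estimator is known to miss the minimax rate. We show that the estimator is deterministic to first order. Simultaneously for all convex regression functions $f$, it lies within squared distance $n^{-2/d-c}$ of the minimizer of
$$\tfrac12\|g-f\|^2-\kappa_d\,\sigma\, n^{-2/d}\int\det(\nabla^2g)^{1/d},$$
where $c$ and $\kappa_d$ are positive and depend only on $d$. This gives an asymptotic formula for the degrees of freedom at every convex function, and the exact asymptotic maximal risk on the cube. It also confirms the explanation of suboptimality suggested by Kur, Gao, Guntuboyina and Sen. Finally, we show on the cube that a quadratic penalty on the subgradients, tuned by Stein's unbiased risk estimate or even by an oracle, does not lower the leading constant of the maximal risk.

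## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a convex body of volume one, and suppose that we observe
$$y_i=f(X_i)+\epsilon_i,\qquad i=1,\dots,n. \tag{1}$$
The $X_i$ are i.i.d. uniform on $\Omega$, and the $\epsilon_i$ are i.i.d. $N(0,\sigma^2)$ and independent of them. Fix a second convex body $\mathcal B$. We assume that $f$ belongs to the class $\mathcal F$ of convex functions on $\mathbb R^d$ whose subgradients all lie in $\mathcal B$. For $\lambda\ge0$ consider
$$(\hat\theta,\hat\xi)\in\operatorname*{arg\,min}\ \frac12\sum_i(y_i-\theta_i)^2+\frac\lambda2\sum_i|\xi_i|^2\quad\text{s.t.}\quad\langle\xi_j,X_k-X_j\rangle\le\theta_k-\theta_j,\ \ \xi_j\in\mathcal B, \tag{2}$$
and put $\hat f_\lambda(x)=\max_j\{\hat\theta_j+\langle\hat\xi_j,x-X_j\rangle\}$. For $\lambda=0$ this is the least squares estimator (LSE) $\hat f$ over $\mathcal F$. We take $\lambda=0$ until Section 6.

The *divergence* of the fit is $D(y)=\sum_i\partial\hat\theta_i/\partial y_i$. Its *degrees of freedom* (DF) are $\mathrm{df}=\sigma^{-2}\sum_i\mathrm{Cov}(\hat\theta_i,y_i\mid X)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_n$ for the empirical norm.

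Chen, Lin and Sen (2020) found a finite-sample formula for $D(y)$ in linearly constrained problems of this kind. They proposed to control the overfitting of convex regression by choosing $\lambda$ with Stein's unbiased risk estimate (SURE). Their formula leaves three questions open: how large the DF are, what the fitted function looks like, and whether tuning removes the overfitting.

These questions matter most when $d\ge5$. In that range the minimax risk is of order $n^{-4/(d+4)}$, while the maximal risk of the LSE is of order $n^{-2/d}$. Our contributions, all for $d\ge5$, are as follows.

1. We find a deterministic equivalent of the LSE, with a polynomial error bound that is uniform over $\mathcal F$ (Theorem 3.1). The regression function may be nonsmooth, degenerate and dependent on $n$.
2. We obtain the leading term of the divergence and the DF at every convex function (Theorem 3.1 and Corollary 4.1).
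3. We determine the asymptotic maximal risk on the cube (Theorem 5.1). We also describe the fit at the piecewise affine functions that cause suboptimality (Corollary 5.2).
4. We show on the cube that no choice of $\lambda$ improves the asymptotic maximal risk (Theorem 6.1).

We now place these results in the literature. Kur et al. (2024) proved the rate $n^{-2/d}$ up to logarithms, using approximations of a quadratic with about $\sqrt n$ affine pieces. They left the mechanism open, and suggested that the fit has many more pieces than the truth and lies closer to the quadratic. Wang (2026) removed the logarithms and showed that the squared bias attains this order. Kur, Putterman and Rakhlin (2023) showed that suboptimality of least squares is generally due to bias. These works give orders of magnitude but do not identify the bias.

The closest work is Cheng and Zhang (2026), on the LSE over bounded convex functions on the cube. At a fixed strongly convex function with Lipschitz gradient, they prove that the risk is $o(n^{-2/d})$. With a Lipschitz Hessian they obtain the rate $n^{-5/(2d)}$, up to a subpolynomial factor when $d=5$. The functional $\int\det(\nabla^2f)^{1/d}$ appears there as the leading term of a local Gaussian average. Two of our devices also appear there: gluing by retaining supporting planes, and averaging translated fits on a torus. Their rates at smooth functions are sharper than our error bound. Our theorem identifies the estimator itself over the whole class, including the functions at which it fails.

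We use a superadditive cell problem in the manner of Dal Maso and Modica (1986). Affine invariance determines its form, as in Calder and Smart (2020).

Section 2 recalls known facts about DF, and Section 3 states the main result. Sections 4–6 give the applications. All proofs are in the supplement.

## 2 Existing Results on DF

Given the design, $\hat\theta$ is the projection of $y$ onto a closed convex set containing $\theta^*=(f(X_i))_i$. Its Jacobian therefore exists a.e., is symmetric, and has eigenvalues in $[0,1]$. When $\mathcal B$ is a polytope, Theorem 3.2 of Chen, Lin and Sen (2020) computes $D(y)$ from the binding constraints of (2). We need only the following identities.

**Proposition 2.1** (Stein, 1981; Bellec and Zhang, 2021). *Conditionally on the design, $\mathrm{df}=\mathbb E D(y)$ and*
$$\mathbb E\big(\langle\epsilon,\hat\theta-\theta^*\rangle-\sigma^2D(y)\big)^2=\sigma^2\mathbb E|\hat\theta-\theta^*|^2+\sigma^4\mathbb E\operatorname{tr}\big[(\nabla\hat\theta)^2\big]\le2n\sigma^4 .$$

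## 3 Main Result

A convex function $g$ has a second-order expansion at almost every point, with Hessian $\nabla^2g$. For $t>0$ define
$$J(g)=\int_\Omega\det(\nabla^2g)^{1/d}\,dx,\qquad T_tf=\operatorname*{arg\,min}_{g\in\mathcal F}\Big\{\tfrac12\|g-f\|^2-tJ(g)\Big\}.$$
The minimizer exists and is unique on $\Omega$ (Lemma A.1).

Throughout, $d\ge5$ and
$$\alpha=1-2/d,\qquad h=n^{-1/d},\qquad\gamma=1/(64d^2).$$
Constants $C$ may depend on $d,\Omega,\mathcal B,\sigma$, and $n$ is large. Let $\hat f_f$ denote any LSE computed from (1) with regression function $f$, using the same design and errors for all $f$.

**Theorem 3.1.** *There is a constant $\kappa_d\in(0,\infty)$, depending only on $d$, such that the following hold with $t_n=\kappa_d\sigma n^{-2/d}$.*

*(i) The LSE satisfies*
$$\mathbb E\sup_{f\in\mathcal F}\Big\{\|\hat f_f-T_{t_n}f\|^2+\|\hat f_f-T_{t_n}f\|_n^2\Big\}\le Cn^{-2/d-2\gamma}.$$

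*(ii) The divergence satisfies*
$$\sup_{f\in\mathcal F}\mathbb E\,\big|\sigma n^{-\alpha}D(y)-\kappa_dJ(T_{t_n}f)\big|\le Cn^{-\gamma},$$
*and the same bound holds with $\mathrm{df}$ in place of $D(y)$.*

Since $\|T_tf-f\|^2\le Ct$, part (i) gives, uniformly in $f$ and in either norm,
$$\mathbb E\|\hat f-f\|^2=\|T_{t_n}f-f\|^2+O(n^{-2/d-\gamma}). \tag{3}$$

**Remark 3.1.** Curvature gives the fit room to follow the noise, and $t_nJ$ is the resulting gain in the least squares criterion. Suppose that $u=T_tf$ is smooth near a point, with positive definite Hessian and gradient interior to $\mathcal B$. Then near that point
$$u-f=\frac td\sum_{i,j}\partial_i\partial_j\Big(\det(\nabla^2u)^{1/d}\,\big[(\nabla^2u)^{-1}\big]_{ij}\Big).$$
This equation has length scale $t_n^{1/4}\asymp n^{-1/(2d)}$, which is why $\sqrt n$ affine pieces are critical.

**Remark 3.2.** The constant $\kappa_d$ is defined by the variational formula (B.3), and we have no closed form for it. The exponent $\gamma$ is not optimized. The theorem uses the bound on the subgradients, and it does not give a pointwise limit law.

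The main tool is the following lemma. Let $\bar\epsilon$ be the mean of the errors and put
$$G(f)=n^{-\alpha}\sum_i(\epsilon_i-\bar\epsilon)f(X_i).$$

**Lemma 3.2.** *Let $\sigma=1$. There is a random variable $R\ge0$ with $\mathbb ER^2\le Cn^{-4\gamma}$ such that:*

*(a) for every $f\in\mathcal F$ there is $g\in\mathcal F$ with $\|f-g\|\le hR$ and $G(f)\le\kappa_dJ(g)+R$;*

*(b) for every $g\in\mathcal F$ there is $f\in\mathcal F$ with $\|f-g\|\le hR$ and $G(f)\ge\kappa_dJ(g)-R$;*

*(c) $\big|\|v\|_n-\|v\|\big|\le hR$ whenever $v$ is a difference of two members of $\mathcal F$ and $\inf_\Omega|v|\le1$.*

## 4 DF of Convex Regression

**Corollary 4.1.**

*(i) For every fixed $f\in\mathcal F$, both $n^{-\alpha}D(y)$ and $n^{-\alpha}\mathrm{df}$ converge in $L^1$ to*
$$\frac{\kappa_d}{\sigma}\int_\Omega\det(\nabla^2f)^{1/d}\,dx,$$
*and the risk is $o(n^{-2/d})$.*

*(ii) $\sup_{f\in\mathcal F}\mathbb E\,\mathrm{df}\sim\kappa_d\sigma^{-1}|\mathcal B|^{1/d}n^{1-2/d}$.*

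*(iii) Almost surely, every piecewise affine function interpolating the fitted values has at least $D(y)/(d+1)$ affine pieces.*

Thus the kinks of a fixed $f$ contribute nothing to the leading term of the DF. Also, no fixed convex function attains the worst-case rate.

## 5 Maximal Risk of Convex Regression

In Sections 5 and 6 we take $\Omega=\mathcal B=[0,1]^d$. Define
$$c_d=\sup_{s>0}\ \sup_{f\in\mathcal F}\ \frac{\|T_sf-f\|^2}{s}.$$

**Theorem 5.1.** *We have $0<c_d\le1$, and in either norm*
$$\lim_{n\to\infty}n^{2/d}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2=c_d\,\kappa_d\,\sigma .$$
*If $\mathcal B$ is any axis-parallel cube of side $b$, the limit is $c_d\kappa_d\sigma b$.*

The proof rests on an exact self-similarity. Let $q(x)=|x|^2/2$. Let $\pi:\mathbb R^d\to[0,1]^d$ replace each coordinate by its distance to $2\mathbb Z$. For $k\in\mathbb N$ put
$$f^{[k]}(x)=q(x)+k^{-2}(f-q)(\pi(kx)),\qquad x\in\Omega.$$
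We show that $f^{[k]}\in\mathcal F$ and
$$T_{s/k^4}\big(f^{[k]}\big)=(T_sf)^{[k]}. \tag{4}$$

Let $a$ be the tangent plane of $q$ at the centre of the cube. Then $a^{[k]}$ is the maximum of the tangent planes of $q$ at the centres of the $k^d$ grid cubes. Functions of this type underlie the lower bounds of Kur et al. (2024) and Wang (2026). Put $T_\infty a=q-d/24$.

**Corollary 5.2.** *Let $f=a^{[k]}$, where $t_nk^4\to s\in(0,\infty]$ and $k^4=o(n^{2/d+2\gamma})$. Then*
$$k^4\,\mathbb E\big\|\hat f-(T_sa)^{[k]}\big\|^2\to0,\qquad k^4\,\mathbb E\|\hat f-f\|^2\to\|T_sa-a\|^2>0.$$
*For some $c>0$, the fit has at least $cn^{1-2/d}$ affine pieces with probability tending to one. When $s=\infty$, the fit is asymptotically the quadratic $q-d/(24k^2)$, and the risk is asymptotic to $d/(720k^4)$.*

This confirms both parts of the suggestion of Kur et al. (2024).

## 6 Application: SURE and the Choice of Tuning Parameters

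SURE, cross-validation and all other rules for choosing $\lambda$ in (2) have loss at least $\inf_\lambda\|\hat f_\lambda-f\|^2$. The next theorem therefore limits all of them.

**Theorem 6.1.** *For $\Omega=\mathcal B=[0,1]^d$,*
$$\lim_{n\to\infty}n^{2/d}\sup_{f\in\mathcal F}\mathbb E\inf_{\lambda\ge0}\|\hat f_\lambda-f\|^2=c_d\,\kappa_d\,\sigma .$$

The oracle-tuned penalized estimator thus has the same asymptotic maximal risk as the LSE. In particular, no tuning rule makes it minimax rate optimal.

---

# Supplement

## A Background on Convex Functions and Gaussian Sums

Write $A^+$ for the set of points within distance one of $A$. Let $\varphi$ be a smooth symmetric probability density supported in the unit ball. Let $\varphi_\rho$ be its rescaling to radius $\rho$, and put $g_\rho=g*\varphi_\rho$. Let $\Omega_\rho=\{x:B(x,\rho)\subset\Omega\}$, so that $|\Omega\setminus\Omega_\rho|\le C\rho$.

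We use the following standard facts.

* On a fixed cube, convex functions with bounded values and slopes have sup-norm metric entropy at most $C\delta^{-d/2}$ (Bronshtein, 1976).
* For $g\in\mathcal F$, the distributional Hessian $D^2g$ is a positive semidefinite matrix measure whose absolutely continuous part is $\nabla^2g$. Its trace satisfies $\Delta g(\Omega^+)\le C$.
* We have $\int_A\det\nabla^2g\le|\partial g(A)|$ for Borel $A$ (McCann, 1997). Hölder's inequality then gives
$$\int_A\det(\nabla^2g)^{1/d}\le|A|^{1-1/d}\,|\partial g(A)|^{1/d}\le|A|^{1-1/d}|\mathcal B|^{1/d}. \tag{A.1}$$

If $g\in\mathcal F$, then $g_\rho\in\mathcal F$ and $0\le g_\rho-g\le C\rho$. Moving the convolution onto a smooth cutoff gives $\int_\Omega(g_\rho-g)\le C\rho^2$. The map $Q\mapsto\det(Q)^{1/d}$ is concave and increasing on positive semidefinite matrices, so $\det(D^2g_\rho)^{1/d}\ge\varphi_\rho*\det(\nabla^2g)^{1/d}$. With (A.1), these facts give
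$$\|g_\rho-g\|\le C\rho^{3/2},\qquad J(g)\le J(g_\rho)+C\rho^{1-1/d}. \tag{A.2}$$

**Lemma A.1.** *The functional $J$ is concave and upper semicontinuous on $\mathcal F$ under locally uniform convergence. The function $u_t=T_tf$ is well defined, and for all $g\in\mathcal F$,*
$$\tfrac12\|g-f\|^2-tJ(g)\ge\tfrac12\|u_t-f\|^2-tJ(u_t)+\tfrac12\|g-u_t\|^2. \tag{A.3}$$
*Moreover,*
$$\|u_t-f\|^2\le t\big(J(u_t)-J(f)\big),\qquad\|u_t-u_s\|^2\le(t-s)\big(J(u_t)-J(u_s)\big), \tag{A.4}$$
*and both $J(u_t)$ and $\|u_t-f\|$ are nondecreasing in $t$.*

*Proof.* Concavity holds pointwise. For fixed $\rho$, the map $g\mapsto J(g_\rho)$ is continuous. As $\rho\to0$ we have $D^2g_\rho\to\nabla^2g$ a.e., so $J(g_\rho)\to J(g)$ by the uniform integrability in (A.1). Hence (A.2) implies upper semicontinuity.

Existence follows from the Arzelà–Ascoli theorem. Uniqueness and (A.3) follow from strong convexity. Taking $g=f$ in (A.3), and adding (A.3) for $s$ and $t$, gives (A.4). Thus $J(u_t)$ is nondecreasing. Comparing $u_s$ with $u_t$ in the problem with parameter $s<t$ then gives $\|u_s-f\|\le\|u_t-f\|$. ∎

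Let $z_1,\dots,z_m$ be i.i.d. points and let $\epsilon_i$ be independent standard normal variables. For a class $\mathcal W$, write $Z(\mathcal W)=\sup_{v\in\mathcal W}\sum_i\epsilon_iv(z_i)$. The next lemma combines a net with concentration, in the spirit of Kur, Putterman and Rakhlin (2023).

**Lemma A.2.** *Let $\mathcal V\ni0$ have sup-norm entropy at most $H\delta^{-d/2}$ for all $\delta>0$.*

*(i) $\mathbb EZ(\mathcal V)\le CH^{2/d}m^\alpha$.*

*(ii) Suppose $H\delta^{-d/2}\ge1$, and let $\mathcal G\ni0$ be a maximal $\delta$-separated subset of $\mathcal V$. For each $g\in\mathcal G$, let $\mathcal V_g$ be a nonempty class of functions within $2\delta$ of $g$. Then*
$$\mathbb E\max_{g\in\mathcal G}\big|Z(\mathcal V_g)-\mathbb EZ(\mathcal V_g)\big|^2\le CmH\delta^{2-d/2}.$$

*Proof.* By Dudley's inequality, the root mean square of $\max_{g\in\mathcal G}|\sum_i\epsilon_ig(z_i)|$ is at most
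$$C\sqrt{mH}\int_0^\infty\max(s,\delta)^{-d/4}ds\le C\sqrt{mH}\,\delta^{1-d/4},$$
because $d>4$. Adding $\delta m$ and choosing $\delta=(H/m)^{2/d}$ proves (i).

For (ii), the variable $Z(\mathcal V_g-g)$ is sub-Gaussian about its mean with variance proxy $Cm\delta^2$. Indeed, Gaussian concentration applies given the points, and the bounded differences inequality applies to the conditional mean. A union bound over $\mathcal G$, together with the first display, proves (ii). ∎

## B Proof of Results in Section 3

Dividing the responses by $\sigma$ and subtracting a linear function, we assume that $\sigma=1$ and $0\in\mathcal B$. We write $\kappa=\kappa_d$.

### B.1 The cell problem

Take a Poisson process of intensity $\mu$ on $\mathbb R^d$ with i.i.d. standard normal marks $\epsilon_x$. Let $W_A(v)=\sum_{x\in A}\epsilon_xv(x)$, the sum being over the points of the process. For a deterministic class of functions, $\mathbb E\sup W_A$ is unchanged when a fixed function is added to every member. By Jensen's inequality, it is nondecreasing in $A$.

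Let $U$ be a convex body, let $Q$ be positive definite, and put $q_Q(x)=x^\top Qx/2$. Let $\mathcal U(U,Q)$ consist of the continuous $u$ that vanish outside $U$ and make $q_Q+u$ convex. Such functions satisfy
$$D^2u\succeq-Q\mathbf 1_U,\qquad|\nabla u|\le\|Q\|\operatorname{diam}U,\qquad|u|\le\|Q\|(\operatorname{diam}U)^2. \tag{B.1}$$
The last two bounds follow by restricting $u$ to lines. Define
$$m(U,Q,\mu)=\mathbb E\sup_{u\in\mathcal U(U,Q)}W_U(u),\qquad m(U)=m(U,I_d,1).$$

By (B.1), functions supported on bodies with disjoint interiors can be added. Hence $m$ is superadditive in $U$. A linear change of variables gives
$$m(U,Q,\mu)=\mu^\alpha\det(Q)^{1/d}|U|\,\frac{m(U^*)}{|U^*|},\qquad U^*=\mu^{1/d}\det(Q)^{-1/(2d)}Q^{1/2}U. \tag{B.2}$$
Set
$$\kappa=\sup_{s>0}s^{-d}m([0,s]^d). \tag{B.3}$$
By superadditivity, this supremum is also the limit as $s\to\infty$.

**Lemma B.1.** *Suppose that $z+w\in U$ whenever $z\in A$ and $w^\top Qw\le16\delta$. Then*
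$$\mathbb E\sup\{W_A(f):f\text{ convex on }U,\ |f-q_Q|\le\delta\text{ on }U\}\le m(U,Q,\mu).$$

*Proof.* Let $l_z$ support $f$ at $z\in A$, and put $\psi=l_z-q_Q$. Then $\psi(z)\ge-\delta$, and $\psi\le\delta$ on $U$.

We claim that $\psi\le-\delta$ outside $U$. Otherwise, by concavity, $\psi(z+w)>-\delta$ for some $w$ with $w^\top Qw=16\delta$. But then
$$\psi(z+w/2)>-\delta+w^\top Qw/8=\delta,$$
a contradiction.

The convex function $F=\max(q_Q-\delta,\sup_{z\in A}l_z)$ therefore equals $f$ on $A$ and $q_Q-\delta$ outside $U$. So $F-q_Q+\delta\in\mathcal U(U,Q)$. Enlarging $A$ to $U$ proves the lemma. ∎

**Lemma B.2.** *We have $0<\kappa<\infty$. Every parallelepiped $U$ satisfies $m(U)\le\kappa|U|$. Every convex body $U$ containing a ball of radius $r\ge1$ satisfies $m(U)\ge(\kappa-Cr^{-1/8})|U|$.*

*Proof.* A small smooth bump and its negative both belong to $\mathcal U([0,1]^d,I_d)$, so $\kappa>0$. The bound for parallelepipeds follows by packing a large cube with translates of $U$.

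For the remaining claims, fix $s\ge1$ and let $L=ks$ with $k$ a large integer. Consider a unit-intensity process on the torus $\mathbb R^d/L\mathbb Z^d$. Let $\mathcal P$ be the class of mean-zero functions $u$ on the torus with $D^2u\succeq-I_d$.

These functions satisfy $|\nabla u|\le CL$ and $|u|\le CL^2$. Hence $\mathcal P$ has entropy at most $CL^d\delta^{-d/2}$. Extending the members of $\mathcal U([0,L]^d,I_d)$ periodically and subtracting their means gives
$$m([0,L]^d)\le\mathbb E\sup_{\mathcal P}W+CL^{2+d/2}.$$

Condition on the number of points. For $g\in\mathcal P$ put
$$\Psi(g)=\mathbb E\sup\{W(u):u\in\mathcal P,\ |u-g|\le s\}.$$
The function $\Psi$ is translation invariant. It is also concave, because admissible functions can be averaged. The translates of $g$ average to zero, so $\Psi(g)\le\Psi(0)$.

Apply Lemma A.2(ii) with $\delta=s$, and average over the number of points. Then bound $\Psi(0)$ by Lemma B.1 on each of the $k^d$ subcubes of side $s$. This yields
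$$\mathbb E\sup_{\mathcal P}W\le k^d\,m\big([0,s+8\sqrt s]^d\big)+CL^ds^{1-d/4}.$$
Dividing by $L^d$ and letting $k\to\infty$, we obtain
$$\kappa\le s^{-d}m\big([0,s+8\sqrt s]^d\big)+Cs^{-1/4}.$$

Thus $\kappa<\infty$, and $m([0,s]^d)\ge(\kappa-Cs^{-1/4})s^d$ for all $s\ge1$. Finally, the grid cubes of side $\sqrt r$ contained in $U$ cover a fraction at least $1-Cr^{-1/2}$ of $U$. Superadditivity gives the last claim. ∎

### B.2 Local Gaussian averages

Now take $\mu=n$. For $g\in\mathcal F$, $A\subset\Omega^+$ and $\delta\le1$, define
$$\Phi_A(g,\delta)=n^{-\alpha}\,\mathbb E\sup\{W_A(f-g):f\in\mathcal F,\ |f-g|\le\delta\text{ on }A^+\}.$$
This quantity is concave in $g$ and subadditive over disjoint sets $A$. It is invariant under simultaneous translation of $A$ and $g$. Lemma A.2(i), applied given the number of points, shows that
$$\Phi_A(g,\delta)\le C|A|^\alpha. \tag{B.4}$$
Fix the scales
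$$\tau=h^{1/32},\qquad\rho=h^{3/4},\qquad\ell=h^{7/8}=\tau^4\rho.$$

**Lemma B.3.** *Uniformly in $g\in\mathcal F$,*
$$\Phi_\Omega(g,2h^{15/8})\le\kappa J(g_\rho)+C\tau^{1/d},\qquad\Phi_\Omega(g_\rho,h^{3/2})\ge\kappa J(g)-C\tau^{1/d}.$$

*Proof.* Consider the grid cubes $S\subset\Omega_\rho$ of side $\ell$, with centres $x_S$. Call $S$ *regular* if $\Delta g(B(x_S,2\rho))\le\rho^d/\tau$. By Markov's inequality, the regular cubes cover $\Omega$ except for volume $C\tau$.

Put $Q_S=D^2g_\rho(x_S)$. Since $D^2g_\rho=\varphi_\rho*D^2g$, every regular cube satisfies
$$\|Q_S\|\le C/\tau,\qquad\|D^2g_\rho-Q_S\|\le C\ell/(\rho\tau)=C\tau^3\quad\text{on }2S, \tag{B.5}$$
where $2S$ is the concentric cube of twice the side.

*Upper bound.* Let $\delta=2h^{15/8}=2\tau^4\ell^2$. For $|z|\le\rho$, translation invariance and (B.4) give
$$\Phi_\Omega(g,\delta)\le\Phi_{\Omega_\rho}(g(\cdot+z),\delta)+C\rho^\alpha.$$
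Average this against $\varphi_\rho$ and use concavity. Splitting into cubes then gives
$$\Phi_\Omega(g,\delta)\le\sum_{S\text{ regular}}\Phi_S(g_\rho,\delta)+C\tau^\alpha.$$

Suppose that $|f-g_\rho|\le\delta$ on $2S$. By (B.5), the convex function $f+\tau|x-x_S|^2/2$ is within $C\tau^3\ell^2$ of a fixed quadratic polynomial on $2S$. That polynomial has Hessian $Q=Q_S+\tau I_d\succeq\tau I_d$.

Lemma B.1 therefore applies with $U$ the concentric cube of side $(1+C\tau)\ell$. By (B.2) and Lemma B.2,
$$\Phi_S(g_\rho,\delta)\le\kappa(1+C\tau)|S|\det(Q)^{1/d}\le\kappa(1+C\tau)\int_S\det(D^2g_\rho+2\tau I_d)^{1/d}.$$
For $M\succeq0$ we have
$$\det(M+2\tau I_d)^{1/d}\le\det(M)^{1/d}+C\tau^{1/d}(1+\operatorname{tr}M).$$
Since $\int_\Omega\Delta g_\rho\le C$, summing over $S$ proves the upper bound.

*Lower bound.* Retain the regular cubes for which $Q_S\succeq\tau I_d$ and $\nabla g_\rho(x_S)$ is at distance at least $\tau$ from the boundary of $\mathcal B$. The rest of $\Omega$ contributes at most $C\tau^{1/d}$ to $J(g_\rho)$, for the following reasons.

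* The part not covered by regular cubes has volume at most $C\tau$, so (A.1) applies.
* On regular cubes failing the first condition, the least eigenvalue of $D^2g_\rho$ is at most $2\tau$. There $\det(D^2g_\rho)^{1/d}\le C\tau^{1/d}(1+\Delta g_\rho)$.
* On regular cubes failing the second condition, $\nabla g_\rho$ stays within $2\tau$ of the boundary of $\mathcal B$. Its image has volume at most $C\tau$, so (A.1) applies again.

On a retained cube, (B.5) gives
$$Q_S':=(1-C\tau^2)Q_S\preceq D^2g_\rho\preceq(1+C\tau^2)Q_S.$$
Choose any $u_S\in\mathcal U(S,Q_S')$. By (B.1), the function $g_\rho+\sum_Su_S$ is convex. Its gradient stays in $\mathcal B$, because $C\ell/\tau<\tau$. It is within $C\ell^2/\tau\le h^{3/2}$ of $g_\rho$. Hence
$$\Phi_\Omega(g_\rho,h^{3/2})\ge n^{-\alpha}\sum_{S\text{ retained}}m(S,Q_S',n).$$

The body $S^*$ in (B.2) contains a ball of radius $c\tau\ell/h=c\tau^{-3}$. By Lemma B.2, the right side is at least $\kappa J(g_\rho)-C\tau^{1/d}$. Now use (A.2). ∎

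### B.3 Proof of Lemma 3.2

Fix $x_0\in\Omega$ and let $\mathcal F_0=\{f\in\mathcal F:f(x_0)=0\}$. For $\delta\in\{h^{15/8},h^{3/2}\}$, let $\mathcal G_\delta\ni0$ be a maximal $\delta$-separated subset of $\mathcal F_0$ in the sup norm on $\Omega^+$. For $g\in\mathcal G_\delta$ put
$$\mathcal V_g=\{f\in\mathcal F:|f-g|\le2\delta\text{ on }\Omega^+\}.$$

Lemma A.2(ii) bounds the simultaneous fluctuations of the variables $n^{-\alpha}Z(\mathcal V_g)$. In root mean square they are at most $C(\delta/h^2)^{1-d/4}\le C\tau$. Replacing $n$ by a Poisson sample size changes their means by at most $Cn^{1/2-\alpha}$. Centring the errors changes them by at most $Ch^{-2}|\bar\epsilon|$. Hence there is $R_1$ with $\mathbb ER_1^2\le C\tau^2$ such that
$$\Big|\sup_{\mathcal V_g}G-\Phi_\Omega(g,2\delta)\Big|\le R_1\qquad\text{for both }\delta\text{ and all }g\in\mathcal G_\delta.$$

Both $G$ and $J$ are unchanged by adding constants, so we may normalize functions at $x_0$.

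For (a), take $\delta=h^{15/8}$ and $g\in\mathcal G_\delta$ within $\delta$ of $f$. Lemma B.3 gives
$$G(f)\le\kappa J(g_\rho)+C\tau^{1/d}+R_1,$$
and (A.2) gives $\|f-g_\rho\|\le Ch^{9/8}$. So $g_\rho$ is the required function.

For (b), take $\delta=h^{3/2}$ and $g'\in\mathcal G_\delta$ within $\delta$ of $g_\rho$. Then $\Phi_\Omega(g',2\delta)\ge\Phi_\Omega(g_\rho,\delta)$. A maximizer $f$ of $G$ over $\mathcal V_{g'}$ therefore satisfies
$$G(f)\ge\kappa J(g)-C\tau^{1/d}-R_1,\qquad\|f-g\|\le Ch^{9/8}.$$

For (c), the functions $v$ are uniformly bounded and have entropy at most $C\delta^{-d/2}$. For a single $v$, the event $|\|v\|_n-\|v\||>s$ implies $|\|v\|_n^2-\|v\|^2|\ge s\max(s,\|v\|)$. By Bernstein's inequality its probability is at most $2e^{-cns^2}$. A net at scale $n^{-2/(d+4)}$ now shows that
$$R_2=h^{-1}\sup_v\big|\|v\|_n-\|v\|\big|$$
has root mean square at most $Ch^{(d-4)/(d+4)}\le C\tau$.

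Take $R=R_1+R_2+C\tau^{1/d}$, and note that $\tau^{1/d}=n^{-2\gamma}$. ∎

### B.4 Proof of Theorem 3.1

Fix $f\in\mathcal F$. Put $u=T_{t_n}f$ and $\tilde f=\hat f_f-\bar\epsilon$. Then $\tilde f$ and $u$ minimize, respectively,
$$E_n(g)=\frac{\|g-f\|_n^2}{2h^2}-G(g),\qquad E(g)=\frac{\|g-f\|^2}{2h^2}-\kappa J(g)$$
over $\mathcal F$. By (A.4), $\|u-f\|\le Ch$, so $u-f$ is also uniformly small. The function $\tilde f-f$ has empirical mean zero, so it vanishes somewhere in $\Omega$. Thus Lemma 3.2(c) applies to the differences used below. Put $R'=R+R^2$.

Apply Lemma 3.2(b) to $u$, obtaining $f'$. By (c),
$$E_n(\tilde f)\le E_n(f')\le E(u)+CR'.$$
Since $E(u)\le E(f)\le0$ and $G(\tilde f)\le C+R$, this gives $\|\tilde f-f\|_n\le Ch(1+R)$.

Next apply Lemma 3.2(a) to $\tilde f$, obtaining $g$. By (c), $E(g)\le E_n(\tilde f)+CR'$. Combining these bounds with (A.3),
$$E(u)+\frac{\|g-u\|^2}{2h^2}\le E(g)\le E_n(\tilde f)+CR'\le E(u)+CR'.$$
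Consequently
$$\|\tilde f-u\|^2+\|\tilde f-u\|_n^2\le Ch^2R',\qquad|E_n(\tilde f)-E(u)|\le CR'.$$
These bounds hold for all $f$ at once. Since $\mathbb ER'\le Cn^{-2\gamma}$ and $\mathbb E\bar\epsilon^2=1/n$, part (i) follows.

The same two bounds give $|G(\tilde f)-\kappa J(u)|\le C(\sqrt{R'}+R')$. Also,
$$\langle\epsilon,\hat\theta-\theta^*\rangle=n^\alpha\big(G(\tilde f)-G(f)\big)+n\bar\epsilon^2,\qquad\mathbb EG(f)^2\le Cn^{1-2\alpha}.$$
Since $\alpha-1/2\ge1/10$, Proposition 2.1 proves (ii) for $D(y)$. Conditioning on the design proves it for df. ∎

## C Proof of Results in Sections 4 and 5

**Proof of Corollary 4.1.** (i) As $t\to0$, (A.4) shows that $T_tf\to f$ in $L^2(\Omega)$, and hence uniformly on $\Omega$. It also shows that $J(T_tf)\ge J(f)$. Upper semicontinuity gives $J(T_tf)\to J(f)$, and then (A.4) gives $\|T_tf-f\|^2=o(t)$. Apply Theorem 3.1 and (3).

(ii) By (A.1), $J\le|\mathcal B|^{1/d}$. There is a convex function whose gradient transports the uniform law on $\Omega$ to that on $\mathcal B$. It satisfies $\det\nabla^2f=|\mathcal B|$ a.e. on $\Omega$ (Brenier, 1991; McCann, 1997). For this function, $J(T_tf)=|\mathcal B|^{1/d}$ for all $t$.

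(iii) The vectors that can be interpolated with $K$ affine pieces lie in finitely many subspaces $V$, each of dimension at most $(d+1)K$. Almost everywhere on $\{y:\hat\theta(y)\in V\}$, the Jacobian of $\hat\theta$ has range in $V$. Its trace is therefore at most $\dim V$. ∎

**Proof of (4).** Let $\mathcal P$ be the class of functions $u$ that are 2-periodic in each coordinate and make $q+u$ convex. We claim that $f\mapsto(f-q)\circ\pi$ identifies $\mathcal F$, restricted to $\Omega$, with the members of $\mathcal P$ that are even in each coordinate.

Suppose first that $f\in\mathcal F$ is smooth. Reflection creates jumps in the normal derivative. These equal $2\partial_jf\ge0$ at $x_j=0$ and $2(1-\partial_jf)\ge0$ at $x_j=1$, so convexity is preserved. The general case follows by mollification.

Conversely, let $u\in\mathcal P$ be even. Along a line in direction $e_j$, the convex function $q+u$ is even about $x_j=0$, and $q+u-x_j$ is even about $x_j=1$. Hence $0\le\partial_j(q+u)\le1$ on the cube. This proves the claim, and shows that $f^{[k]}\in\mathcal F$.

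Now let the regression function be $f^{[k]}$, and identify a competitor $g$ with $u\in\mathcal P$. Average $u$ over the finite group of isometries of $\mathbb R^d/2\mathbb Z^d$ generated by reflections in the hyperplanes $x_j\in\mathbb Z/k$. The average corresponds to a function of the form $g_1^{[k]}$. Averaging does not increase the objective, because the regression function is invariant and the objective is convex.

The objective at $g_1^{[k]}$, with parameter $s/k^4$, equals
$$k^{-4}\big(\tfrac12\|g_1-f\|^2-sJ(g_1)\big).$$
This proves (4). ∎

**Proof of Theorem 5.1.** Put $\psi(t)=t^{-1}\sup_f\|T_tf-f\|^2$. By (A.1) and (A.4), $\psi\le1$. Also $T_t0\ne0$, since a small multiple of $q$ has negative objective. Thus $0<c_d\le1$.

By (4), $\psi(s/k^4)\ge\psi(s)$ for every $k$. If $s/k^4\le t<s/(k-1)^4$, the monotonicity in Lemma A.1 gives
$$\psi(t)\ge(1-1/k)^4\psi(s).$$
Hence $\psi(t)\to\sup_s\psi(s)=c_d$ as $t\to0$, and (3) gives the stated limit.

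For a cube of side $b$, subtract a linear function and divide by $b$. The maximal deterministic loss becomes $b^2(t/b)\psi(t/b)\sim bc_dt$. ∎

**Proof of Corollary 5.2.** Put $s_n=t_nk^4$. By (4), $T_{t_n}a^{[k]}=(T_{s_n}a)^{[k]}$. In view of Theorem 3.1, the two limits follow once $T_{s_n}a\to T_sa$. For finite $s$ this is (A.4).

For $s=\infty$, comparison with $q$ shows that $T_{s_n}a$ is bounded and that $J(T_{s_n}a)\to1$. Every limit point $g$ therefore has $J(g)=1$. Thus equality holds throughout
$$J(g)\le\frac1d\int_\Omega\operatorname{tr}\nabla^2g\le\frac1d\,\Delta g(\operatorname{int}\Omega)\le1$$
and in (A.1). It follows that $D^2g=I_d$ in the interior of $\Omega$. The bounds on the slopes force $g=q+\text{const}$.

Since $T_{s_n}a-a$ has integral zero, the constant is $-d/24$. Direct integration gives $\|q-d/24-a\|^2=d/720$.

Finally, $T_sa\ne a$, because moving from $a$ slightly towards $q$ lowers the objective. By (A.4) and monotonicity, $J(T_{s_n}a)$ is bounded away from zero. Since $J(g^{[k]})=J(g)$, Theorem 3.1(ii) and Corollary 4.1(iii) give the bound on the number of pieces. ∎

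## D Proof of Theorem 6.1

The upper bound follows by taking $\lambda=0$. For the lower bound, put $P(g)=\int_\Omega|\nabla g|^2$. We first establish two estimates.

**Lemma D.1.** *Uniformly over $g\in\mathcal F$ and $\xi_i\in\partial g(X_i)$,*
$$n^{-1}\sum_i|\xi_i|^2=P(g)+O_P(h^{0.7}). \tag{D.1}$$
*If $g,g'\in\mathcal F$ and $g-g'$ is $\Lambda$-Lipschitz on $\Omega$, then*
$$|P(g)-P(g')|\le C\big(\Lambda^{1/3}\|g-g'\|^{2/3}+\|g-g'\|\big). \tag{D.2}$$

*Proof.* Let $l$ support $g$ at $x$. The divergence theorem and convexity along rays give
$$\Delta g(B(x,r))\ge r^{-1}\int_{\partial B(x,r)}(g-l)\qquad\text{for a.e. }r.$$
Since $g-l$ is nonnegative and subharmonic, it follows that the subgradients on $B(x,r/4)$ oscillate by at most $Cr^{1-d}\Delta g(B(x,r))$.

Partition $\Omega$ into cubes of side about $h^{5/7}$. The average oscillation over these cubes is $O(h^{5/7})$. With probability tending to one, all cube counts have relative error $O(h^{d/7}\sqrt{\log n})$. This proves (D.1).

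For (D.2), put $v=g-g'$ and fix a line in direction $e_j$. On this line $\partial_j(g+g')$ is monotone and bounded. Integration by parts gives
$$\Big|\int\partial_jv\;\partial_j(g+g')\Big|\le C\max|v|.$$
The maximum is at most $C(\Lambda^{1/3}N^{2/3}+N)$, where $N$ is the $L^2$ norm of $v$ on the line. Integrate over lines and sum over $j$. ∎

**The regression function.** Fix a small $\delta>0$, and choose $f\in\mathcal F$ and $s>0$ with $\|T_sf-f\|^2/s\ge c_d-\delta$. Choose $k=k_n$ with $t_nk^4/(1-\delta)\to s$. Writing $x=(x_1,x')$, put
$$f_n=(1-\delta)f^{[k]}+\delta x_1,\qquad q_\delta=(1-\delta)q+\delta x_1.$$
Then $\sup_\Omega|f_n-q_\delta|=O(h)$. The slopes of $f_n$ lie in $\mathcal B_\delta=(1-\delta)\mathcal B+\delta e_1\subset\mathcal B$.

Let $F_0$ be the unpenalized LSE with slope set $\mathcal B_\delta$, and let $A=[\delta,1-\delta]^d$. By Theorem 3.1, (4) and periodicity,
$$\|(F_0-f_n)\mathbf 1_A\|_n^2\ge(1-\delta)(1-2\delta)^d(c_d-\delta)\,t_n-o_P(t_n). \tag{D.3}$$

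Since $c_d\le1$, it suffices to consider those $\lambda$ for which $F=\hat f_\lambda$ satisfies $\|F-f_n\|^2\le t_n$. All estimates below are uniform over these $\lambda$. We subtract $\bar\epsilon=o_P(h)$ from $F$ and $F_0$ without changing notation.

Both functions converge uniformly to $q_\delta$. By convexity, their gradients converge uniformly on interior compact sets. Put
$$\mathcal E(g)=\tfrac12\|g-f_n\|_n^2-h^2G(g).$$
Lemma A.2(i) gives $\sup_{\mathcal F}|G|=O_P(1)$. By optimality and (D.1), for all $g\in\mathcal F$,
$$\mathcal E(F)\le\mathcal E(g)+\tfrac\lambda2\big(P(g)-P(F)+O_P(h^{0.7})\big). \tag{D.4}$$

**Step 1: $\lambda=O_P(h^{4/3})$.** Let $w=Kh^{2/3}$, with $K$ a large constant, and put $g(x)=F(\max(x_1,w),x')$. Since $F$ is nondecreasing in $x_1$, we have $g\in\mathcal F$. Also $|g-F|\le w\mathbf 1_{\{x_1<w\}}$ on $\Omega$, so $\mathcal E(g)-\mathcal E(F)=O_P(h^2)$.

Compare the averages of $F$ over $x_1\in[0,w/2]$ and $x_1\in[w/2,w]$. Since $\partial_1f_n\ge\delta$, for large $K$ we obtain
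$$\int_{\{x_1<w\}}\partial_1F\ge\delta w/2-Ch/\sqrt w\ge\delta w/4.$$
By Cauchy–Schwarz, $\int_{\{x_1<w\}}|\partial_1F|^2\ge\delta^2w/16$.

The integral $\int|\nabla_{x'}F(x_1,x')|^2dx'$ converges to a constant, uniformly in $x_1$, because $F\to q_\delta$ uniformly. Therefore
$$P(F)-P(g)\ge\delta^2w/16-o_P(w).$$
Since $h^{0.7}=o(w)$, (D.4) gives $\lambda=O_P(h^2/w)=O_P(h^{4/3})$.

**Step 2: the penalty has no first-order effect on $A$.** Put $v=F_0-F$. Let $\chi$ be smooth and supported in the open cube, with $0\le\chi\le1/2$ and $\chi=1/2$ on $A$. Define
$$F_1=F+\chi v,\qquad F_2=F_0-\chi v.$$
Linearity of $G$ gives the exact identity
$$\mathcal E(F_1)+\mathcal E(F_2)=\mathcal E(F)+\mathcal E(F_0)-n^{-1}\sum_i\big[\chi(1-\chi)v^2\big](X_i). \tag{D.5}$$

On the support of $\chi$, both $v$ and $\nabla v$ are uniformly $o_P(1)$. The product rule therefore gives $D^2F_j\succeq-o_P(1)I_d$.

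Fix a small $\eta>0$ and put $F_j'=(1-\eta)F_j+\eta q_\delta$. With probability tending to one, $F_1'$ and $F_2'$ are convex on $\Omega$, with slopes in $\mathcal B$ and $\mathcal B_\delta$ respectively. For the slopes, use convex combinations off the support of $\chi$. On the support, use that $\nabla q_\delta$ is interior to $\mathcal B_\delta$.

The function $F_1'-F$ has norm $O_P(h)$ and Lipschitz constant at most $C\eta+o_P(1)$. By Step 1 and (D.2), inequality (D.4) with $g=F_1'$ gives
$$\mathcal E(F)\le\mathcal E(F_1')+\big(\eta^{1/3}+o_P(1)\big)O_P(h^2).$$
Here we used $\lambda h^{0.7}=o_P(h^2)$. Optimality of $F_0$ gives $\mathcal E(F_0)\le\mathcal E(F_2')$.

Add these two inequalities. Use (D.5), the convexity of $\mathcal E$, and the fact that $\mathcal E$ is $O_P(h^2)$ at $F$, $F_0$ and $q_\delta$. We obtain
$$\|v\mathbf 1_A\|_n^2\le\big(\eta^{1/3}+o_P(1)\big)O_P(h^2),$$
where the last factor does not depend on $\eta$. Hence $\|v\mathbf 1_A\|_n=o_P(h)$.

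Combining this with (D.3) and Lemma 3.2(c),
$$\inf_{\lambda\ge0}\|\hat f_\lambda-f_n\|^2\ge(1-\delta)(1-2\delta)^d(c_d-\delta)\,t_n-o_P(t_n).$$
The left side is nonnegative, so the same asymptotic lower bound holds for its expectation. Letting $\delta\to0$ completes the proof. ∎

## References

Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49.

Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. *Comm.
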